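\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ess}{\mathscr{S}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title[Realization on the symmetrized bidisc]{A short proof of the realization formula for the symmetrized bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Agler and Young's unitary realization formula for the Schur class of the symmetrized bidisc
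\[
G=\{(z+w,zw):|z|<1,\ |w|<1\}.
\]
Both unitary operators in the formula are read off from a realization on the bidisc, with no change of state space. The realization on the bidisc is itself obtained from an elementary minimization.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The symmetrized bidisc $G$ is the image of the bidisc $\D^2$ under the map $\pi(z,w)=(z+w,zw)$, and so every analytic function on $G$ lifts to a symmetric function on $\D^2$. In this paper we show that realization formulae descend from $\D^2$ to $G$ by little more than the addition and subtraction of two equations.

The prototype of such formulae describes the analytic maps from the disc $\D$ to its closure $\D^-$. They are the functions
\[
f(z)=A+Bz(1-Dz)\inv C,
\]
where $A,B,C,D$ are the blocks of a unitary operator on $\C\oplus\calm$ for some Hilbert space $\calm$. Agler \cite{Ag} extended this description to the bidisc, and Agler and Young \cite{AY} extended it to $G$.

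To state their result, write $\ess(\Omega)$ for the \emph{Schur class} of a domain $\Omega$, the set of analytic maps from $\Omega$ to $\D^-$. Co-ordinates of points $s,\la,\mu\in\C^2$ carry superscripts. If $s\in G$ then $|s^1|<2$, so for any contraction $T$ we may form
\[
s_T=(2s^2T-s^1)(2-s^1T)\inv.
\]
The following is \cite[Theorem 1.1]{AY}, with the stronger converse of \cite[Theorem 3.1]{AY}.

\begin{theorem}\label{main}
Every $\ph\in\ess(G)$ can be written as
\begin{equation}\label{real}
\ph(s)=A+Bs_T(1-Ds_T)\inv C,\qquad s\in G,
\end{equation}
where, for some Hilbert space $\calm$, the operators
\begin{equation}\label{pair}
T \text{ on }\calm\qquad\text{and}\qquad
V=\begin{bmatrix}A&B\\C&D\end{bmatrix}\text{ on }\C\oplus\calm
\end{equation}
are unitary. Conversely, formula \eqref{real} defines a member of $\ess(G)$ whenever the operators \eqref{pair} are contractions.
\end{theorem}

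In Section \ref{model} we prove Agler's theorem for the bidisc, and in Section \ref{formula} we deduce Theorem \ref{main}, with an explicit $T$. We assume only elementary Hilbert space theory and the basic properties of the Hardy space $H^2(\D^2)$. No dilation theorem, separation argument or approximation by inner functions is used.

The earlier proofs in \cite{AY,BW} quote Agler's theorem, so it is Section \ref{formula} that should be compared with them. Agler and Young symmetrize a model on $\D^2$ and obtain $T$ from an identity between Gramians. They then use resolvents of $T$ to build an analytic model on $G$, and obtain $V$ from a second identity between Gramians. Their bound for $s_T$ rests on von Neumann's inequality and a description of $G$ by inequalities. We keep their idea that $T$ is to be found in the antisymmetric part of the model. However, Section \ref{formula} needs no Gramians, no extension of isometries and no intermediate model on $G$, and it bounds $s_T$ by the parallelogram law. Another route, due to Bhattacharyya and Sau \cite{BS}, uses test functions together with the operator theory of $G$.

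The closest earlier work is that of Baran and Woerdeman \cite[Theorem 3.1 and Remark 3.2]{BW}, continued in \cite{BPWW}. They also split a bidisc realization into sum and difference parts. By a Schur complement calculation they reach a formula equivalent to \eqref{explicit} below with $T=JDJ$, where $J$ is the reflection that distinguishes the two variables. This gives the contractive version of Theorem \ref{main}, but their $T$ is never unitary when $\ph$ is nonconstant. The additional observation here is that symmetry puts the difference part in the kernel of $B$. We may therefore alter $D$ off this kernel, and a rank-one correction makes it unitary. The correction itself is the classical feedback formula, familiar from Clark's unitary perturbations \cite{Cl}.

Agler's original proof for the bidisc uses Ando's theorem and the Hahn--Banach theorem. Constructive proofs were given by Ball, Sadosky and Vinnikov \cite{BSV} through scattering systems, by Bickel \cite{Bi} through inner functions and a passage to the limit, and by Bickel and Knese \cite{BK}. The idea of splitting off a maximal shift-invariant part comes from these papers. In Section \ref{model} we implement it by the variational formula for a shorted operator (Kre\u{\i}n; see \cite{AT}), which reduces each of the two required inequalities to a substitution.

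\section{A model formula for the bidisc}\label{model}

If $\calm=\calm^1\oplus\calm^2$, $x=(x^1,x^2)\in\calm$ and $\la\in\D^2$, we write $\la x$ for the vector $(\la^1x^1,\la^2x^2)$.

\begin{theorem}[Agler]\label{bidisc}
For every $\psi\in\ess(\D^2)$ there are a Hilbert space $\calm=\calm^1\oplus\calm^2$, a map $x:\D^2\to\calm$ and a unitary operator $V$ on $\C\oplus\calm$ such that
\begin{equation}\label{state}
V\begin{pmatrix}1\\ \la x(\la)\end{pmatrix}
=\begin{pmatrix}\psi(\la)\\ x(\la)\end{pmatrix}
\qquad\text{for all }\la\in\D^2.
\end{equation}
\end{theorem}

\begin{proof}
Let $\call$ be the closed span in $L^2(\T^2)$ of the monomials $z^mw^n$ with $m\in\mathbb Z$ and $n\ge0$. Then $\call=H^2\oplus\caln$, where $H^2$ corresponds to $m\ge0$ and $\caln$ to $m<0$. Let $P$ be the orthogonal projection of $\call$ onto $\caln$.

Multiplication by $z$, $w$ and the boundary function of $\psi$ defines commuting operators $Z$, $W$, $\Psi$ on $\call$. They are respectively unitary, isometric and contractive. All three leave $H^2$ invariant; call their restrictions $S_1$, $S_2$, $S_\psi$. Thus, for $h\in H^2$ and $g\in\caln$,
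\begin{equation}\label{cosets}
Z^*(h+g)\in S_1^*h+\caln,\qquad \Psi^*(h+g)\in S_\psi^*h+\caln.
\end{equation}
Since $W$ also leaves $\caln$ invariant, $W^*$ commutes with $P$, and $W^*h=S_2^*h$.

Put $\Delta=(1-\Psi\Psi^*)^{1/2}$ and define a bounded self-adjoint operator $X_1$ on $H^2$ by
\begin{equation}\label{inf}
\ip{X_1h}{h}=\inf_{g\in\caln}\|\Delta(h+g)\|^2.
\end{equation}
This is legitimate because the infimum equals $\|Q\Delta h\|^2$, where $Q$ is the orthogonal projection onto $(\Delta\caln)^\perp$. Let $X_2=1-S_\psi S_\psi^*-X_1$. By \eqref{cosets},
\[
\|\Delta(h+g)\|^2=\|h\|^2-\|S_\psi^*h\|^2+\|g\|^2-\|P\Psi^*(h+g)\|^2,
\]
and therefore
\begin{equation}\label{sup}
\ip{X_2h}{h}=\sup_{g\in\caln}\bigl(\|P\Psi^*(h+g)\|^2-\|g\|^2\bigr).
\end{equation}

We claim that $S_jX_jS_j^*\le X_j$ for $j=1,2$. For $j=1$, the unitary $Z^*$ commutes with $\Psi^*$, so \eqref{cosets} and \eqref{inf} give
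\[
\ip{X_1S_1^*h}{S_1^*h}\le\|\Delta Z^*(h+g)\|^2=\|\Delta(h+g)\|^2,
\]
and we take the infimum over $g\in\caln$. For $j=2$, we have $S_2^*h+g=W^*(h+Wg)$ and $Wg\in\caln$, so \eqref{sup} gives
\begin{align*}
\|P\Psi^*(S_2^*h+g)\|^2-\|g\|^2
&=\|W^*P\Psi^*(h+Wg)\|^2-\|Wg\|^2\\
&\le\ip{X_2h}{h},
\end{align*}
and we take the supremum over $g\in\caln$. This proves the claim, and we may define $R_j=(X_j-S_jX_jS_j^*)^{1/2}$.

The rest is standard. The Szeg\H{o} kernels $k_\la\in H^2$ satisfy $S_j^*k_\la=\overline{\la^j}k_\la$ and $S_\psi^*k_\la=\overline{\psi(\la)}k_\la$. Hence
\[
\frac{1-\overline{\psi(\mu)}\psi(\la)}{(1-\overline{\mu^1}\la^1)(1-\overline{\mu^2}\la^2)}
=\ip{(X_1+X_2)k_\mu}{k_\la}
=\sum_{j=1}^2\frac{\ip{R_jk_\mu}{R_jk_\la}}{1-\overline{\mu^j}\la^j}.
\]
Take $\calm^1=\calm^2=L^2(\T^2)$ and $x(\la)=(\overline{R_2k_\la},\overline{R_1k_\la})$, where the bars denote complex conjugation. Clearing denominators, we obtain the model formula
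\begin{equation}\label{modelform}
1-\overline{\psi(\mu)}\psi(\la)=\ip{x(\la)}{x(\mu)}-\ip{\la x(\la)}{\mu x(\mu)}.
\end{equation}
It says that the assignment \eqref{state} preserves inner products, and so determines an isometry from the closed span of the vectors $(1,\la x(\la))$ onto that of the vectors $(\psi(\la),x(\la))$. The components of $x(\la)$ are conjugates of $H^2$ functions, so both spans have infinite codimension in the separable space $\C\oplus\calm$. The isometry therefore extends to a unitary operator $V$.
\end{proof}

\section{The realization formula}\label{formula}

For a point $s=(z+w,zw)$ of $G$, with $z,w\in\D$, we put
\[
a=\tfrac12(z+w),\qquad b=\tfrac12(z-w).
\]
We first describe $s_T$ by a pair of linear equations.

\begin{lemma}\label{sT}
Let $T$ be a contraction on $\calm$. For $u,v\in\calm$,
\begin{equation}\label{loop}
v=T(bu+av)\quad\Longrightarrow\quad s_Tu=-(au+bv).
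\end{equation}
Moreover $\|s_T\|\le\max\{|z|,|w|\}<1$.
\end{lemma}

\begin{proof}
For each $u$, the equation $v=T(bu+av)$ has the unique solution $v=bT(1-aT)\inv u$. Since $zw=a^2-b^2$,
\[
s_T=(zwT-a)(1-aT)\inv=-a-b^2T(1-aT)\inv,
\]
and \eqref{loop} follows.

With this $v$, the vectors $p=au+bv$ and $q=bu+av$ satisfy $p+q=z(u+v)$ and $p-q=w(u-v)$. If $r=\max\{|z|,|w|\}$, the parallelogram law gives
\[
\|p\|^2+\|q\|^2\le r^2\bigl(\|u\|^2+\|v\|^2\bigr).
\]
As $\|v\|=\|Tq\|\le\|q\|$, we conclude that $\|s_Tu\|=\|p\|\le r\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ph\in\ess(G)$, and apply Theorem \ref{bidisc} to $\psi=\ph\circ\pi$. Denote the blocks of $V$ by $A,B,C,D$, and let $J=1\oplus(-1)$ on $\calm^1\oplus\calm^2$. Choose $\zeta\ne A$ with $|\zeta|=1$, and define
\begin{equation}\label{defT}
U=D+C(\zeta-A)\inv B,\qquad T=JUJ.
\end{equation}
If $h\in\calm$ and $c=(\zeta-A)\inv Bh$, then $V(c,h)=(\zeta c,Uh)$, whence $\|Uh\|=\|h\|$. The same argument with $V^*$ and $\bar\zeta$ shows that $U^*$ is an isometry. Thus $U$ and $T$ are unitary. Note that $U$ agrees with $D$ on $\ker B$.

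Fix $s=(z+w,zw)\in G$ and define $u,v\in\calm$ by
\[
x(z,w)=u+Jv,\qquad x(w,z)=u-Jv.
\]
The points $(z,w)$ and $(w,z)$ act on $\calm$ as $a+bJ$ and $a-bJ$, and
\[
(a\pm bJ)(u\pm Jv)=(au+bv)\pm J(bu+av).
\]
At both points $\psi$ takes the value $\ph(s)$. Half the sum and half the difference of the two instances of \eqref{state} are therefore
\begin{equation}\label{sumdiff}
V\begin{pmatrix}1\\ au+bv\end{pmatrix}=\begin{pmatrix}\ph(s)\\ u\end{pmatrix},
\qquad
V\begin{pmatrix}0\\ J(bu+av)\end{pmatrix}=\begin{pmatrix}0\\ Jv\end{pmatrix}.
\end{equation}

The second equation says that $J(bu+av)$ lies in $\ker B$ and is mapped to $Jv$ by $D$, hence also by $U$. In other words $T(bu+av)=v$. By Lemma \ref{sT}, $au+bv=-s_Tu$, and the first equation becomes
\begin{equation}\label{two}
A-Bs_Tu=\ph(s),\qquad C-Ds_Tu=u.
\end{equation}
Since $\|Ds_T\|<1$, we have $u=(1+Ds_T)\inv C$, and so
\begin{equation}\label{explicit}
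\ph(s)=A-Bs_T(1+Ds_T)\inv C.
\end{equation}
This is formula \eqref{real} for the unitary operators
\[
T\qquad\text{and}\qquad
\begin{bmatrix}A&-B\\C&-D\end{bmatrix}=V\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]

For the converse, let the operators \eqref{pair} be any contractions. By Lemma \ref{sT}, $\|Ds_T\|<1$ on $G$, so $u(s)=(1-Ds_T)\inv C$ and the function $\ph$ given by \eqref{real} are well defined and analytic. The contraction $V$ maps $(1,s_Tu(s))$ to $(\ph(s),u(s))$, and hence
\[
|\ph(s)|^2+\|u(s)\|^2\le1+\|s_Tu(s)\|^2\le1+\|u(s)\|^2.
\]
Thus $\ph\in\ess(G)$.
\end{proof}

\begin{remark}
The proof applies to \emph{any} unitary $V$ satisfying \eqref{state} for $\psi=\ph\circ\pi$. In particular, a finite-dimensional unitary realization of $\ph\circ\pi$ gives one of $\ph$ of the same dimension.

The model formula of \cite[Theorem 2.2]{AY}, which is the main step in that paper, is now a consequence. By \eqref{two}, $V$ maps $(1,-s_Tu(s))$ to $(\ph(s),u(s))$, where $u(s)=(1+Ds_T)\inv C$ is analytic on $G$. Taking inner products, we find that
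\[
1-\overline{\ph(t)}\ph(s)=\ip{(1-t_T^*s_T)u(s)}{u(t)},\qquad s,t\in G.
\]
\end{remark}

\begin{remark}
The version of Theorem \ref{main} in which the values of $\ph$ are contractions from a Hilbert space $\calh$ to a Hilbert space $\calk$ \cite[Theorem 3.2]{AY} requires two adjustments.

First, construct $R_1,R_2$ on $H^2\otimes\calh$ as in Section \ref{model}, taking for $\Psi:\call\otimes\calk\to\call\otimes\calh$ the operator of multiplication by $\psi(\bar\la)^*$. The maps
\[
x(\la)\eta=\bigl(R_2(k_{\bar\la}\otimes\eta),\,R_1(k_{\bar\la}\otimes\eta)\bigr)
\]
from $\calh$ to $\calm_0=(H^2\otimes\calh)\oplus(H^2\otimes\calh)$ then satisfy the operator form of \eqref{modelform}. Form $\calm$ by adding to the first summand of $\calm_0$ a space of infinite dimension at least that of $\calh\oplus\calk\oplus\calm_0$. The isometry \eqref{state} then extends to a unitary $V:\calh\oplus\calm\to\calk\oplus\calm$.

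Second, $D$ maps $\{h\in\calm_0: Bh=0,\ Dh\in\calm_0\}$ isometrically into $\calm_0$. By the choice of $\calm$, this isometry extends to a unitary $U$ on $\calm$, which we use in place of the operator $U$ in \eqref{defT}. The remaining steps are unchanged, with $x(\la)\eta$ in place of $x(\la)$ and $\eta\in\calh$ in place of $1\in\C$.
\end{remark}

\end{document}
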